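# Projectivity of the Finite Types in the Free Topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a proof of $\forall x{\in}A\,\exists y\,B$ in Higher-order Heyting Arithmetic (HAH) yields a definable choice function. Equivalently, we ask which objects $A$ of the free topos are projective. This is known for the natural numbers and for power types. We prove it for Baire space, for all finite types, and for all types built from $\mathbb N$ using $\Sigma$, $\Pi$, $\mathrm W$ and identity types. In fact, $\mathbb N^B$ is projective for every object $B$. The proof uses a realizability model, defined inside HAH, whose programs compute with sets and consult definable oracles. As an application, HAH with choice over all finite types has the existence property. We also show that the free topos does not have enough projectives, and that projectivity is $\Pi^0_2$-complete.

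## 1 Introduction

A constructive proof of $\forall x{\in}A\,\exists y\,B$ is supposed to provide a way of finding $y$ from $x$. Whether it provides a *function* depends on $A$. For HAH, the answer is always positive precisely when $A$ is projective in the free topos, the initial topos with a natural numbers object.

The problem of finding these objects goes back to Lambek and Scott [10, 11]. The terminal object and the power types are projective [11]. So is $\mathbb N$: this is due to Makkai, whose unpublished proof was reconstructed by Forssell, Lumsdaine and Swan [3], and to Friedman and Ščedrov [5]. The reals are not, since $x>0\lor x<1$ would give a non-constant map $\mathbb R\to2$. To our knowledge, the problem has remained open for $\mathbb N^{\mathbb N}$ and the finite types above it.

**Main Results.** The following objects of the free topos are projective:

- all finite types over $\mathbb N$ and $\Omega$, and $\mathbb N^B$ for an arbitrary object $B$;
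- all closed types of extensional Martin-Löf type theory with $\mathrm W$-types and without universes.

This remains true after adding the axiom of choice over the finite types over $\mathbb N$, so that theory has the existence property. No effective list can contain exactly the projective objects, because they form a $\Pi^0_2$-complete set.

Our starting point is the conservativity proof of van den Berg and Otten [2]. They define a realizability model inside HAH, using finitely many sorts at a time. Following Goodman [7] and Beeson [1], they then add $\epsilon$-constants as oracles, which gives every true first-order formula a canonical realizer. Their oracles make arbitrary choices and are removed by forcing. Ours only return uniquely determined values, so everything they compute is definable. We also let them act on objects of higher sort. This gives a canonical realizer to "$x$ is a function", even when $x$ is not computable.

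**Related Work.** Frittaion, Nemoto and Rathjen [6] prove the rule of choice for set theories such as IZF when *both* $x$ and $y$ have finite type. They use realizability with truth over an algebra containing the finite types, and we borrow this idea. Their set quantifiers carry no computational information, whereas projectivity requires us to compute witnesses that are sets. For this we represent a set by its extension together with extra data, as in Friedman's slash [4] and the Freyd cover [11]. Friedman and Ščedrov [5] combined the slash with realizability to prove the existence property in the presence of countable and dependent choice.

## 2 Higher-order Arithmetic and the Free Topos

**Language and Axioms.** The types are $1$, $\mathbb N$, $S\times T$ and $\mathcal PT$, and we put $\Omega:=\mathcal P1$. Terms are built from variables, $*$, $0$, successor, pairing and projections. Formulas are given by
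$$A,B::=s=t\mid s\in t\mid\bot\mid A\land B\mid A\to B\mid\forall x^TA\mid\exists x^TA.$$
We define $A\lor B$ as $\exists n\,((n=0\to A)\land(n\ne0\to B))$.

HAH is based on intuitionistic logic. Its axioms state that equality is an equivalence relation respected by $\in$ and the function symbols. It also has the usual equations for $1$ and products, the successor axioms, induction, and
$$\forall z\,(z\in X\leftrightarrow z\in Y)\to X=Y,\qquad\qquad\exists X\,\forall z\,(z\in X\leftrightarrow A[z]),$$
where $X$ is not free in $A$. This is the pure type theory of [11], with comprehension as an axiom. Products are only a convenience, because pairs can be coded.

**Definition 1 (free topos).** Let $\mathsf T$ be an extension of HAH in the same language. The objects of $\mathcal F(\mathsf T)$ are the sets $A=\{x\in T\mid A[x]\}$ defined without parameters. Its maps are the provably functional relations, up to provable equivalence. The *free topos* is $\mathcal F:=\mathcal F(\mathrm{HAH})$.

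**Projectivity.** An object $A$ is *projective* if every epimorphism onto $A$ splits. The epimorphisms are the provably surjective maps. So $A$ is projective in $\mathcal F(\mathsf T)$ iff the following *rule of choice* holds for every formula $B[x,y]$, with $y$ of any type:

> If $\mathsf T\vdash\forall x{\in}A\,\exists y\,B$, then there is a formula $F[x,y]$ such that $\mathsf T\vdash\forall x{\in}A\,(\exists!y\,F\land\forall y\,(F\to B))$.

## 3 Computing with Sets

**Motivation.** We want a realizer of $\exists Y\,B$ to contain the set $Y$ itself. No object of HAH contains all types, but a derivation only mentions finitely many. We therefore build an algebra of realizers for each finite signature.

**Definition 2 (signature).** A *signature* consists of:

- a finite set of types, containing $\mathbb N$ and closed under constituents;
- finitely many *oracles*, which are formulas $O[x_1,\dots,x_k,y]$ with $k\ge1$ whose free variables have types in this set;
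- finitely many pairs $(A,T)$, where $A\subseteq S$ is an object and $\mathcal P(S\times T)$ is in this set.

We read an oracle as the partial function sending $\vec x$ to the unique $y$ with $O[\vec x,y]$, if there is exactly one. We add a dummy argument of type $\mathbb N$ when necessary. Every signature is assumed to have oracles for successor, predecessor, pairing, projections, and one definable element of each of its types. The pairs $(A,T)$ are only used in Section 7.

**Values.** Fix a signature and work in HAH. The *operators* are $\mathsf k$ of arity 2, $\mathsf s$ and $\mathsf{case}$ of arity 3, $\epsilon_O$ of arity $k$ for each oracle, and $\mathsf{tab}_{A,T}$ of arity 1 for each pair. The set $\Lambda$ of *values* is freely generated by:

- a *code* $\ulcorner x\urcorner$ for every element $x$ of every type of the signature;
- an expression $\mathsf c(e_1,\dots,e_i)$ for every operator $\mathsf c$ and values $e_1,\dots,e_i$, where $i$ is less than the arity of $\mathsf c$.

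Values are finite trees labelled in a finite sum of types, so $\Lambda$ is definable in HAH.

**Application.** Let $d\cdot e=w$ be the least ternary relation on $\Lambda$ closed under these clauses:
$$\begin{aligned}
\mathsf c(e_1,\dots,e_i)\cdot e&=\mathsf c(e_1,\dots,e_i,e)&&\text{if }i+1\text{ is less than the arity of }\mathsf c,\\
\mathsf k(d)\cdot e&=d,\\
\mathsf s(c,d)\cdot e&=w&&\text{if }c\cdot e=u,\ d\cdot e=v\text{ and }u\cdot v=w,\\
\mathsf{case}(\ulcorner0\urcorner,d)\cdot e&=d,\\
\mathsf{case}(\ulcorner n+1\urcorner,d)\cdot e&=e,\\
\epsilon_O(\ulcorner x_1\urcorner,\dots,\ulcorner x_{k-1}\urcorner)\cdot\ulcorner x_k\urcorner&=\ulcorner y\urcorner&&\text{if }y\text{ is the unique element with }O[\vec x,y],\\
\mathsf{tab}_{A,T}()\cdot e&=\ulcorner F\urcorner&&\text{if }F\text{ is the graph of a function }A\to T\\
&&&\text{and }e\cdot\ulcorner x\urcorner=\ulcorner y\urcorner\text{ for all }\langle x,y\rangle\in F.
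\end{aligned}$$
The clauses are monotone, so the relation exists by comprehension. The last one is modelled on Kleene's scheme S8 [9].

**Proposition 3.** *HAH proves that application is single-valued and makes $\Lambda$ a partial combinatory algebra.*

*Proof.* By induction on the generation of $d\cdot e=w$, we show that $d\cdot e=w'$ implies $w=w'$. The second equation also arises from a clause, and the form of $d$ forces this to be the same clause. For $\mathsf s$ we apply the induction hypothesis three times. For $\epsilon_O$ we use uniqueness of $y$. For $\mathsf{tab}$, the induction hypothesis shows that the two functions agree on $A$, so their graphs are equal. The other cases, and the laws for $\mathsf k$ and $\mathsf s$, are immediate. ∎

**Conventions.** We write application as juxtaposition. As in any partial combinatory algebra [13, Chapter 1], we have $\lambda$-abstractions, which are always defined, pairs $[d,e]$ with projections $e_0,e_1$, and recursive definitions. Together with $\mathsf{case}$ and predecessor, these give primitive recursion on codes of numbers.

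A *program* is a closed applicative term built from operators and $\ulcorner0\urcorner$. Its value is definable without parameters. A statement about the value of a term includes the assertion that the term is defined.

## 4 Interpreting Higher-order Arithmetic in Itself

### 4.1 The Model

**Liftings.** For each type $T$ of the signature, we define a set $\widehat T$ and a map $|\cdot|:\widehat T\to T$. For $1$ and $\mathbb N$ we take the identity, and for products we work componentwise. For power types we take
$$\widehat{\mathcal PT}:=\{(X,R)\in\mathcal PT\times\mathcal P(\Lambda\times\widehat T)\mid\forall(e,a){\in}R\ \,|a|\in X\},\qquad|(X,R)|:=X.$$
We call $a$ a *lifting* of $|a|$, and write $\ulcorner a\urcorner$ for the code of $|a|$. A program therefore sees $X$ but not $R$, which is why $R$ can mention arbitrary values without circularity. Every set has a largest lifting,
$$\nabla X:=(X,\{(e,a)\mid|a|\in X\}).$$
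It follows that every element of every type has a lifting.

Terms are evaluated on liftings in the obvious way, and evaluation commutes with $|\cdot|$. For each term $t$, the basic oracles give an applicative term $t^\circ$ that computes the code of $t$ from the codes of its variables.

**Definition 4 (realizability).** Let $A$ be a formula with liftings as parameters, and let $|A|$ be the result of replacing each parameter $a$ by $|a|$. We define $e\Vdash A$ to mean that $|A|$ is true and that the following condition holds.

| $A$ | Condition |
|---|---|
| $\bot$, or $a=b$ at type $1$ or $\mathbb N$ | none |
| $\langle a,b\rangle=\langle a',b'\rangle$ | $e_0\Vdash a=a'$ and $e_1\Vdash b=b'$ |
| $a\in(X,R)$ | there is an $a'$ with $e_0\Vdash a=a'$ and $(e_1,a')\in R$ |
| $b=c$ at type $\mathcal PT$ | $e\Vdash\forall x^T(x\in b\leftrightarrow x\in c)$ |
| $B\land C$ | $e_0\Vdash B$ and $e_1\Vdash C$ |
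| $B\to C$ | $e\,d\Vdash C$ whenever $d\Vdash B$ |
| $\forall x^TB[x]$ | $e\,\ulcorner a\urcorner\Vdash B[a]$ for all $a\in\widehat T$ |
| $\exists x^TB[x]$ | there is an $a\in\widehat T$ with $e_0=\ulcorner a\urcorner$ and $e_1\Vdash B[a]$ |

The atomic cases are defined first, by recursion on the type. For each $A$ and each signature containing its types, $e\Vdash A$ is a formula of HAH. Note that if $a=a'$ is realized, then $a$ and $a'$ have the same code.

### 4.2 Soundness

We say that something holds for *large signatures* if it holds for all signatures containing some fixed one. Finitely many such statements can be used together.

**Theorem 5 (soundness).** *Suppose that $\mathrm{HAH}\vdash A$. For large signatures, there is a program that provably realizes the universal closure of $A$.*

*Proof.* We use induction on a Hilbert-style derivation, treating the codes of free variables as inputs. The truth requirements follow from the fact that each line is a theorem and each realized hypothesis is true. We check the remaining conditions.

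*Logic.* The propositional axioms have their usual realizers [14]. For modus ponens we use application. If a variable disappears from the conclusion, we assign it a lifting of the chosen definable element of its type, whose code is supplied by an oracle.

The axioms $\forall x\,B\to B[t]$ and $B[t]\to\exists x\,B$ are realized by $\lambda e.\,e\,t^\circ$ and $\lambda e.\,[t^\circ,e]$. Suppose that $x$ is not free in $C$. If $p\,x$ realizes $C\to B[x]$, then $\lambda e.\lambda x.\,p\,x\,e$ realizes $C\to\forall x\,B$. If $p\,x$ realizes $B[x]\to C$, then $\lambda e.\,p\,e_0\,e_1$ realizes $\exists x\,B\to C$.

*Equality.* At a power type, reflexivity is realized by
$$\mathsf{refl}:=\lambda x.\,[\lambda e.e,\lambda e.e].$$
Symmetry exchanges the two implications, and transitivity composes them. At products we work componentwise, and at $1$ and $\mathbb N$ any value will do. We write $\mathsf{refl}$ for the resulting program at every type.

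Congruence for the function symbols is immediate. Congruence for the left argument of $\in$ follows from symmetry and transitivity. For the right argument, we apply the realizer of $b=c$ to the code of the element.

*Arithmetic and extensionality.* The equations for $1$ and products are realized by $\mathsf{refl}$, and the successor axioms by constant functions. Induction is realized by primitive recursion, whose correctness is proved by induction in HAH. Extensionality is realized by $\lambda e.e$.

*Comprehension.* Consider the instance for $B[z,\vec y]$, with liftings $\vec c$ assigned to $\vec y$. Include the function $\vec y\mapsto\{z\mid B[z,\vec y]\}$ as an oracle. It computes the code of the lifting
$$b:=\big(\{z\mid B[z,|\vec c|]\},\ \{(e,a)\mid e\Vdash B[a,\vec c]\}\big).$$
If $e\Vdash B[a,\vec c]$, then $[\mathsf{refl},e]\Vdash a\in b$.

Conversely, suppose that $e\Vdash a\in b$. There is an $a'$ with $e_0\Vdash a=a'$ and $e_1\Vdash B[a',\vec c]$. The formula $z=z'\land B[z',\vec y]\to B[z,\vec y]$ follows from logic and the equality axioms alone, so the previous cases give it a realizer. We have all the inputs for this realizer, because $\ulcorner a'\urcorner=\ulcorner a\urcorner$. It returns a realizer of $B[a,\vec c]$. ∎

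## 5 Canonical Realizers

To use a realizer of $\forall x\,(A[x]\to\exists y\,B)$, we have to turn the truth of $A[x]$ into a realizer. We first do this for an extension of the Harrop formulas. We use the abbreviations
$$\begin{aligned}
\exists!n\,H[n]&:=\exists n^{\mathbb N}\,(H[n]\land\forall m\,(H[m]\to m=n)),\\
\mathrm{Prog}_R(Z)&:=\forall u\,(\forall v\,(R[v,u]\to v\in Z)\to u\in Z),\\
\mathrm{Acc}_R(t)&:=\forall Z\,(\mathrm{Prog}_R(Z)\to t\in Z).
\end{aligned}$$

**Definition 6.** Let $\vec X$ be a possibly empty list of variables of power types. The *$\vec X$-Harrop formulas* are given by
$$H,K::=\bot\mid s=_{\mathbb N}t\mid t\in X_j\mid H\land K\mid A\to H\mid\forall y\,H\mid\exists!n\,H\mid\mathrm{Acc}_R(t).$$
Here $y$ is not in $\vec X$, and the terms $s,t$ do not contain variables from $\vec X$. The formulas $A$ and $R$ are arbitrary and may contain $\vec X$.

For each such $H$ we define an applicative term $r_H$. Its variables stand for the codes of the free variables of $H$:
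$$\begin{aligned}
r_\bot,\ r_{s=t}&:=\ulcorner0\urcorner,&r_{A\to H}&:=\lambda e.\,r_H,\\
r_{t\in X_j}&:=[\mathsf{refl},\ulcorner0\urcorner],&r_{\forall yH}&:=\lambda y.\,r_H,\\
r_{H\land K}&:=[r_H,r_K],&r_{\mathrm{Acc}_R(t)}&:=\lambda Z.\lambda h.\,g\,h\,t^\circ,
\end{aligned}$$
$$r_{\exists!n\,H[\vec y,n]}:=\big(\lambda n.\,[n,[r_H,\lambda m.\lambda e.\ulcorner0\urcorner]]\big)\,(\epsilon_H\,\vec y).$$
In the last line we include $H$ as an oracle. The program $g$ is defined recursively by
$$g\,h\,u\simeq h\,u\,(\lambda v.\lambda e.\,g\,h\,v).$$

**Theorem 7.** *Let $H$ be $\vec X$-Harrop. For large signatures, HAH proves the following. If the variables $\vec X$ are assigned liftings of the form $\nabla X$, and the other variables arbitrary liftings, then $|H|$ implies $r_H\Vdash H$.*

*Proof.* We use induction on $H$. The cases $\bot$, $=$, $\land$ and $\forall$ are immediate, and the case $t\in X_j$ follows from the definition of $\nabla$.

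For $A\to H$, suppose that $e\Vdash A$. Then $|A|$ is true, so $|H|$ is true, and the induction hypothesis applies.

For $\exists!n\,H$, the oracle returns the code of the unique witness $n$, and $r_H$ realizes $H[n]$. If $H[m]$ is realized, then it is true, so $m=n$. This equation is realized by any value.

For $\mathrm{Acc}_R(t)$, let $Z$ be any lifting and suppose that $h\Vdash\mathrm{Prog}_R(Z)$. Then $|Z|$ is progressive for the relation $|R|$, so it contains every accessible element. By induction on accessible $u$, we show that
$$g\,h\,\ulcorner u\urcorner\Vdash a\in Z\quad\text{for every lifting }a\text{ of }u.$$
By the assumption on $h$, it suffices to show that $\lambda v.\lambda e.\,g\,h\,v$ realizes $\forall v\,(R[v,a]\to v\in Z)$. This formula is true, because the predecessors of $u$ are accessible. If $e\Vdash R[b,a]$, then $|b|$ is a predecessor of $u$, so the induction hypothesis gives $g\,h\,\ulcorner b\urcorner\Vdash b\in Z$. Taking $a$ to be the value of $t$ finishes the proof. ∎

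## 6 Projectivity

### 6.1 Tame Maps

We view a map $A\to I$ as a family $(A_i)_{i\in I}$ and reason about it in HAH.

**Definition 8 (tame).** A map $A\to I$ is *tame* if there are an $\vec X$-Harrop formula $H[i,\vec X]$ and functions
$$\mathsf{enc}_i:A_i\to\{\vec X\mid H[i,\vec X]\},\qquad\mathsf{dec}_i:\{\vec X\mid H[i,\vec X]\}\to A_i,$$
definable uniformly in $i\in I$, such that provably $\mathsf{dec}_i\circ\mathsf{enc}_i=\mathrm{id}$. An object $A$ is tame if $A\to1$ is.

It is important that we only ask for a retract. The statement that a relation is a function $B\to\mathbb N$ includes the condition that its domain is contained in $B$, and this need not be Harrop. A retract allows us to omit that condition.

**Proposition 9.**

1. *The objects $0$, $1$, $\mathbb N$ and $\mathcal PT$ are tame, and so is every inclusion $\{i\in I\mid\neg C[i]\}\to I$.*
2. *Tame maps are closed under pullback, composition, and binary sums over a common base.*
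3. *If $A\to I$ is tame and $f:I\to J$ is any map, then $\Pi_fA\to J$ is tame.*
4. *If $A\to I$ is tame and $B\to A$ is any map, then the family $(\mathrm W(a\in A_i)\,B_a)_{i\in I}$ is tame.*

*Proof.* (1) We use the formulas $\bot$, $0=0$, $\exists!n\,(n\in X)$, $0=0$ and $\neg C[i]$, respectively. The list $\vec X$ has one variable for $\mathbb N$ and $\mathcal PT$, and is empty otherwise.

In the remaining cases, let $H[i,\vec X]$ witness that $A\to I$ is tame.

(2) For the pullback along $f:J\to I$, use $\forall i\,(f(j)=i\to H[i,\vec X])$.

If $K[a,\vec Y]$ witnesses that $B\to A$ is tame, then for the composite use
$$H[i,\vec X]\land\forall a\,(\mathsf{dec}_i(\vec X)=a\to K[a,\vec Y]).$$
We encode $b\in B_a$ by the encodings of $a$ and $b$. To decode, we first recover $a$ and then $b$.

If $K[i,\vec Y]$ witnesses that $A'\to I$ is tame, then for $A+A'$ add a variable $U$ of type $\mathcal P\mathbb N$ and use
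$$\exists!n\,(n\in U)\land(0\in U\to H[i,\vec X])\land(0\notin U\to K[i,\vec Y]).$$
We encode using $U=\{0\}$ or $U=\{1\}$, leaving the unused sets empty. We decode by testing whether the element of $U$ is zero.

(3) For a set of pairs $Z$, put $Z_i:=\{s\mid\langle i,s\rangle\in Z\}$. We can express $H[i,\vec Z_i]$ by a $\vec Z$-Harrop formula. Indeed, the atoms $t\in X$ of Definition 6 become $\langle i,t\rangle\in Z$, and all other occurrences of $\vec X$ lie in the unrestricted formulas $A$ and $R$. Now use
$$\forall i\,(i\in I\land f(i)=j\to H[i,\vec Z_i]).$$
We decode $\vec Z$ as the function $i\mapsto\mathsf{dec}_i(\vec Z_i)$ on the fibre over $j$. We encode a function $\varphi$, componentwise, as
$$\{\langle i,s\rangle\mid i\in I,\ f(i)=j,\ s\in\mathsf{enc}_i(\varphi(i))\}.$$

(4) We use the standard description of $\mathrm W$-types in a topos by well-founded trees [12]. A tree is a partial function $w$ from lists over $B$ to $A_i$. It is defined at the empty list, and it is defined at $\sigma b$ iff it is defined at $\sigma$ and $b\in B_{w(\sigma)}$. It is well-founded if the empty list is accessible for the child relation on its domain.

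Given $\vec Z$, call a list a *node* if, for each of its initial segments of the form $\tau b$, we have $H[i,\vec Z_\tau]$ and $b\in B_{\mathsf{dec}_i(\vec Z_\tau)}$. Let $R$ be the child relation on nodes, and use
$$\forall\sigma\,(\sigma\text{ is a node}\to H[i,\vec Z_\sigma])\land\forall\sigma\,(\sigma\text{ is the empty list}\to\mathrm{Acc}_R(\sigma)).$$
If this holds, then $\sigma\mapsto\mathsf{dec}_i(\vec Z_\sigma)$, restricted to the nodes, is a well-founded tree. We encode a tree $w$, componentwise, as
$$\{\langle\sigma,s\rangle\mid\sigma\in\operatorname{dom}w,\ s\in\mathsf{enc}_i(w(\sigma))\}.$$
By induction on the length of lists, the nodes of this encoding are exactly the elements of $\operatorname{dom}w$. So the encoding satisfies the formula and decodes to $w$. ∎

### 6.2 The Rule of Choice

**Lemma 10.** *Let $A$ be a tame object. For large signatures, there is a program $c_A$ such that HAH proves: every $x\in A$ has a lifting $a$ with $c_A\ulcorner x\urcorner\Vdash A[a]$.*

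*Proof.* By Theorem 5, some program $p$ realizes
$$\forall\vec X\,\big(H[\vec X]\to\exists x\,(A[x]\land\mathsf{dec}(\vec X)=x)\big).$$
Include the components of $\mathsf{enc}$ as oracles. From $\ulcorner x\urcorner$ we can then compute the codes of $\vec X:=\mathsf{enc}(x)$. By Theorem 7, we can also compute a realizer of $H[\nabla\vec X]$. Applying $p$ to these inputs gives a value $e$ such that, for some lifting $a$,
$$e_1\Vdash A[a]\land\mathsf{dec}(\nabla\vec X)=a.$$
Realized formulas are true, so $|a|=\mathsf{dec}(\mathsf{enc}(x))=x$. We let $c_A$ return $(e_1)_0$. ∎

**Theorem 11.** *Every tame object of the free topos is projective.*

*Proof.* Let $A$ be tame and suppose that $\mathrm{HAH}\vdash\forall x\,(A[x]\to\exists y\,B[x,y])$. Choose a signature for which we have both $c_A$ and a program $p$ realizing this sentence. Define
$$F[x,y]\ :=\ \big(p\,\ulcorner x\urcorner\,(c_A\ulcorner x\urcorner)\big)_0=\ulcorner y\urcorner.$$
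This is a formula of HAH with no other free variables.

Reason in HAH, and let $x\in A$. By Lemma 10, the value $p\,\ulcorner x\urcorner\,(c_A\ulcorner x\urcorner)$ realizes $\exists y\,B[a,y]$ for some lifting $a$ of $x$. So there is a lifting $b$ such that $F[x,|b|]$ holds and $B[a,b]$ is realized. In particular, $B[x,|b|]$ is true. By Proposition 3 and the injectivity of coding, $|b|$ is the only $y$ with $F[x,y]$. ∎

**Corollary 12 (finite types).** *Every object built from $\mathbb N$ and $\Omega$ by products and exponentials is projective. So is $\mathbb N^B$ for every object $B$.*

*Proof.* By Proposition 9, products of tame objects are tame. If $A$ is tame, then so is $A^B$, which is obtained by pulling back along $B\to1$ and applying $\Pi$. ∎

We say that equality is *stable* if $\neg\neg\,x=y$ provably implies $x=y$.

**Corollary 13 (dependent types).** *Every object built from $0$, $1$ and $\mathbb N$ using $+$, $\Sigma$, $\Pi$, $\mathrm W$, identity types and substitution is tame and has stable equality. In particular, it is projective.*

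*Proof.* We show by induction that every family built in this way is tame and has stable equality in its fibres. Stability holds for the base types and identity types, and it is preserved by substitution, $+$, $\Sigma$ and $\Pi$. It is preserved by $\mathrm W$ because two trees are equal iff they agree wherever both are defined. By stability, an identity type is defined by a negated formula, so it is tame by Proposition 9(1). The remaining cases of tameness also follow from Proposition 9. ∎

## 7 The Existence Property for Arithmetic with Choice

We now pass from the rule of choice to the axiom. For an object $A$, let $\mathrm{AC}_A$ be the following scheme, with $y$ of any type:
$$\forall R\,\big(\forall x{\in}A\,\exists y\,\langle x,y\rangle\in R\to\exists F\,(F\subseteq R\land\forall x{\in}A\,\exists!y\,\langle x,y\rangle\in F)\big).$$
A theory has the *existence property* if every provable sentence $\exists y\,B$ has a provably unique definable witness. This says that $1$ is projective.

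**Theorem 14.** *Let $\mathsf T$ be HAH together with $\mathrm{AC}_A$ for any collection of tame objects $A$ with stable equality. Then all tame objects are projective in $\mathcal F(\mathsf T)$. In particular, HAH with choice over all finite types over $\mathbb N$ has the existence property.*

*Proof.* It suffices to realize each new axiom by a program, provably in $\mathsf T$. Theorem 5 then extends to $\mathsf T$, and the proof of Theorem 11 applies unchanged.

First apply Theorem 5 to
$$A[x]\land A[x']\land\neg\neg\,x=x'\to x=x',$$
and Theorem 7 to the Harrop formula $\neg\neg\,x=x'$. This gives:

$(*)$ If $|a|=|a'|$, then from $\ulcorner a\urcorner$ and realizers of $A[a]$ and $A[a']$ we can compute a realizer of $a=a'$.

Now reason in $\mathsf T$. Let $R$ be a lifting and suppose that $e\Vdash\forall x\,(A[x]\to\exists y^T\langle x,y\rangle\in R)$. Put $u:=\lambda x.\,e\,x\,(c_A\,x)$. By Lemma 10, for every $x\in A$ there are liftings $a,b$ such that
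$$|a|=x,\qquad c_A\ulcorner x\urcorner\Vdash A[a],\qquad(u\ulcorner x\urcorner)_0=\ulcorner b\urcorner,\qquad(u\ulcorner x\urcorner)_1\Vdash\langle a,b\rangle\in R.$$
Use $\mathrm{AC}_A$ to choose such $a_x,b_x$ for all $x\in A$, and consider the lifting
$$F:=\big(\{\langle x,|b_x|\rangle\mid x\in A\},\ \{(\ulcorner0\urcorner,\langle a_x,b_x\rangle)\mid x\in A\}\big).$$
Its code is $\mathsf{tab}_{A,T}\,(\lambda x.\,(u\,x)_0)$, which does not depend on the choices.

The set $|F|$ is a function on $A$ contained in $|R|$, so the truth requirements hold. A realizer of $\langle a,b\rangle\in F$ yields realizers of $a=a_x$ and $b=b_x$, where $x=|a|$. We use this to realize the three required properties.

- *Inclusion.* Transport $(u\ulcorner x\urcorner)_1$ along these two equalities to obtain a realizer of $\langle a,b\rangle\in R$.
- *Uniqueness.* Realizers of $\langle a,b\rangle\in F$ and $\langle a,b'\rangle\in F$ give realizers of $b=b_x$ and $b'=b_x$ for the same $x$, and hence of $b=b'$.
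- *Totality.* Given a realizer of $A[a]$, use $(*)$ to realize $a=a_x$. This gives a realizer of $\langle a,b_x\rangle\in F$, and the code of $b_x$ is $(u\ulcorner x\urcorner)_0$.

These computations use only $e$ and the given codes and realizers, so they define a program. ∎

## 8 The Limits of Projectivity

One might hope that every object is covered by a projective one, or that further closure conditions would generate all projectives. We show that neither is the case.

Statements about projectivity in $\mathcal F$ are arithmetical, so they are unchanged by passing to $L$, to forcing extensions, or to symmetric extensions. We use two standard facts [8]. Countable choice for subsets of $\mathcal P\mathbb N$ fails in Cohen's first symmetric model. In the extension $L[c]$ by a Cohen real, every real definable without parameters is constructible.

**Proposition 15.** *No projective object covers*
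$$A:=\{R\in\mathcal P(\mathbb N\times\mathcal P\mathbb N)\mid\forall n\,\exists Y\,\langle n,Y\rangle\in R\}.$$

*Proof.* Work in ZF, and suppose that $q:P\to A$ is an epimorphism with $P$ projective. For every numeral $n$, there is a map $s_n:P\to\mathcal P\mathbb N$ such that provably $\langle n,s_n(p)\rangle\in q(p)$. Take the one whose defining formula has the least Gödel number.

Interpret $\mathcal F$ in sets. Every $R\in A$ is $q(p)$ for some $p$, and then $n\mapsto s_n(p)$ is a choice function for $R$. This is impossible in Cohen's model. ∎

We also need the Freyd cover [11, Part II]. For a topos $\mathcal E$ with a natural numbers object, this is another such topos $\widetilde{\mathcal E}$, in which $1$ is projective, together with a logical functor $\widetilde{\mathcal E}\to\mathcal E$. Its natural numbers object lies over that of $\mathcal E$ and has just the numerals as global elements. A sentence $\forall n\,C[n]$ holds in $\widetilde{\mathcal E}$ iff it holds in $\mathcal E$ and all its numerical instances hold in $\widetilde{\mathcal E}$.

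**Proposition 16.** *The set of formulas that define projective objects of $\mathcal F$ is $\Pi^0_2$-complete. This already holds for subobjects of $1$.*

*Proof.* The rule of choice says that for every proof of one kind there is a proof of another, so the set is $\Pi^0_2$.

Let $D$ be primitive recursive, and let $C[Y]$ be the usual second-order formula expressing that $Y\subseteq\mathbb N$ is not constructible. We show that the subobject of $1$ given by
$$U:=\forall n\,(\exists m\,D[n,m]\lor\exists Y\,C[Y])$$
is projective iff $\forall n\,\exists m\,D[n,m]$ is true.

Suppose that it is true. Then HAH proves every numerical instance of $U$, so $U$ holds in the Freyd cover of $\mathcal F/U$. Since $\mathcal F/U$ is the free topos satisfying $U$, the logical functor from this cover to $\mathcal F/U$ has a logical section, up to isomorphism. The section sends any epimorphism onto $1$ to a split epimorphism, and we can project the splitting back. So $1$ is projective in $\mathcal F/U$, which means that $U$ is projective in $\mathcal F$.

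Now suppose that $n$ is a counterexample. We have
$$\mathrm{HAH}\vdash U\to\exists Y\,(\exists m\,D[n,m]\lor C[Y]).$$
If $U$ were projective, some formula would define such a $Y$ under the assumption $U$. In $L[c]$, the sentence $U$ is true and $\exists m\,D[n,m]$ is false. The formula would therefore define a non-constructible real, a contradiction. ∎

## 9 Conclusion and Future Work

Letting realizers compute with the sorts of a given derivation turns that derivation into the definition of a choice function. For the free topos, this gives the following picture:

- the finite types and the types built with $\Sigma$, $\Pi$, $\mathrm W$ and identity are projective, see Corollaries 12 and 13;
- they remain projective when choice over the finite types over $\mathbb N$ is added, see Theorem 14;
- there are not enough projectives, and they cannot be effectively listed, see Propositions 15 and 16.

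Our construction relies on the fact that a derivation mentions only finitely many types. We do not know whether the rule of choice over the finite types, with arbitrary sets as witnesses, holds for intuitionistic set theory with Replacement. We also leave open whether there is a simple description of the objects $A$ for which every $A^B$ is projective.
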